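# Predicting After Selection: Shrinkage Formulas for Out-of-Sample $R^2$ and $r$ Under Stepwise Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

Shrinkage formulas and the PRESS identity turn the in-sample fit of a regression into its accuracy on new cases, but they require that the predictors be chosen without looking at the outcome. In this paper, we derive a formula that remains valid after backward elimination. It corrects the residuals using the *near misses*, the retained predictors that at some step were almost removed. Suppose the data are multivariate normal with unknown covariance, and that the number of candidate predictors is any fraction of the sample size $n$ bounded away from one. We prove that the corrected residuals give the out-of-sample $R^2$ of every model on the elimination path with error $n^{-1/4+o(1)}$. They also give the out-of-sample correlation, an asymptotically optimal stopping rule and valid prediction intervals. The search is run once, no cases are held out and no sparsity is assumed. The same recursion applies to forward selection by orthogonal matching pursuit, including when predictors outnumber cases. There the error bound contains an additional factor that is computed from the data.

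## 1 Introduction

A researcher who builds a predictive model needs to know how much of the in-sample fit will carry over to new cases. For least squares with a fixed list of predictors, the answer is classical. The formulas of Stein (1960) and Browne (1975) give it under multivariate normality, and the PRESS identity (Allen, 1974) produces all leave-one-out errors from one fit. Tipton (2026) builds on that identity to show how the out-of-sample $R^2$ and the out-of-sample correlation $r$ depend on the design of a study.

In practice the list is often not fixed. Tipton's illustration has 1,821 candidate predictors for 620 participants, and least squares is applied to randomly chosen subsets of them. An analyst with such data would usually choose the subset by its association with the outcome. It has long been known that the usual corrections are then too small (Copas, 1983; Freedman, 1983), because they charge for the coefficients that were estimated and not for the search that found them. In psychometrics their accuracy after selection has been studied by simulation (e.g., Kennedy, 1988).

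In this paper, we show that the cost of a stepwise search can be read from the record of the search. Some retained predictors came close to removal at an earlier step. Each of them contributes to the current residual a multiple of the corrected residual from that step. The resulting vectors can be used as PRESS residuals are used for a fixed model. To our knowledge, this is the first consistent estimator of the out-of-sample accuracy of a model chosen by backward elimination on the full sample, when the number of predictors is proportional to the sample size.

### 1.1 Existing approaches

Earlier estimators of prediction error can be sorted by two questions: how large a search they allow and how smooth the fit must be.

*How large the search may be.* Leeb (2008) shows that, for normal data, generalized cross-validation (GCV) is uniformly accurate over a prespecified family of $e^{o(n)}$ models. Backward elimination can end at any of $2^p$ models, which is outside that range when $p$ is proportional to $n$. Breiman (1992), Ye (1998) and Tian (2020) account for a search by perturbing the outcome and repeating it. Their main target is the error at fixed design points, and Tian's rate requires models of size $k$ with $k^2\log p=O(\sqrt n)$. Cross-validation can also repeat the search within each fold, but it then evaluates models other than the one reported.

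*How smooth the fit must be.* With $p$ proportional to $n$, single-fit estimators of out-of-sample error exist for convex penalized regression (Bayati, Erdogdu and Montanari, 2013; Rahnama Rad and Maleki, 2020; Bellec, 2023). The closest precedent is Bellec and Tan (2024), extended by Tan and Bellec (2026). They estimate the error of an iterative algorithm by a weighted sum of its past residuals, and our estimator has that form. Their theory concerns a fixed number of Lipschitz iterations, whereas a stepwise search makes order $n$ discontinuous ones. For discontinuous fits at a fixed design, Tibshirani (2015) and Mikkelsen and Hansen (2018) show that the identity of Stein (1981) acquires a boundary term. Deledalle, Peyré and Fadili (2013) estimate that term for hard thresholding from the coordinates near the threshold. Our near misses carry their idea to correlated predictors, sequential decisions and new cases.

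### 1.2 Overview of the paper

We work in the multivariate normal model of the classical shrinkage formulas. Section 2 treats backward elimination and contains the main result, Theorem 2.1. Section 3 treats forward selection, for which our result is weaker. Section 4 discusses implications and limitations. All proofs are in Supplement A.

## 2 Shrinkage Formulas Under Backward Elimination

Let $Z=[y\;\,X]$ be the $n\times(p+1)$ data matrix, with columns $z_0=y,z_1,\dots,z_p$ and independent $N(0,\Sigma)$ rows. The matrix $\Sigma$ is unknown and has unit diagonal. Write $A=Z'Z$, and let $e_0,\dots,e_p$ be the coordinate vectors. For fixed $\delta,\lambda\in(0,1)$ we assume

$$
p\le(1-\delta)n,\qquad \Sigma\succeq\lambda I. \tag{1}
$$

The second condition excludes nearly exact collinearity and a population $R^2$ near one. It allows strong common factors among the predictors, and coefficients that are sparse, dense or all zero.

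For a random variable $U$ and a number $B$, we write $U\prec B$, or $U=O_\prec(B)$, if for every $q\ge1$ and $\eta>0$,

$$
(E|U|^q)^{1/q}\le n^\eta B\quad\text{for all } n\ge n_0(q,\eta,\delta,\lambda).
$$

Such bounds are preserved by sums, products and maxima over polynomially many indices. They imply $P(|U|>n^\eta B)\le n^{-D}$ for every $\eta,D>0$ and large $n$.

### 2.1 The out-of-sample statistics

Elimination starts from $S_0=\{1,\dots,p\}$. At step $t$, the outcome is regressed on the $k_t=p-t$ predictors in $S_t$. Let $b(t)\in\mathbb R^{p+1}$ hold the coefficients, with zeros outside $S_t$. Put

$$
w_t=e_0-b(t),\qquad r_t=Zw_t,\qquad \mathrm{RSS}_t=\|r_t\|^2 .
$$

Let $W_t$ be the inverse of the $S_t\times S_t$ block of $A$, padded with zeros. For $j\in S_t$ define

$$
d_j(t)=\sqrt{(W_t)_{jj}},\qquad T_j(t)=\frac{b_j(t)}{d_j(t)},\qquad \theta_t=\min_{j\in S_t}|T_j(t)|.
$$

The predictor attaining the minimum is removed to give $S_{t+1}$. This is the usual rule of dropping the least significant predictor. Ties have probability zero and are broken by index.

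**Definition 2.1 (Out-of-sample error matrix).** Let $\Omega(s,t)=w_s'\Sigma w_t$. This is the covariance of the errors that the fitted models $s$ and $t$ make on a new case. Since $w_p=e_0$, the two out-of-sample statistics of model $t$ are

$$
R^2_{oos}(t)=1-\Omega(t,t),\qquad
r_{oos}(t)=\frac{1-\Omega(p,t)}{\sqrt{1-2\Omega(p,t)+\Omega(t,t)}} .
$$

These are random quantities. They describe the models actually fitted, with no averaging over training samples.

### 2.2 The role of near misses

**Definition 2.2 (Near misses).** The *margin* of $j\in S_t$ is

$$
m_j(t)=\min_{u<t}\big(|T_j(u)|-\theta_u\big),
$$

with $m_j(0)=\infty$. Let $u_j=u_j(t)$ be the first step attaining the minimum. For a bandwidth $\varepsilon>0$, the *near misses* and their weights are

$$
\mathcal N_t=\{j\in S_t:0<m_j(t)<\varepsilon\},\qquad
\omega_j(t)=\frac{|b_j(t)|}{\varepsilon\,d_j(u_j)}\quad(j\in\mathcal N_t).
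$$

Set $\omega_j(t)=0$ for all other $j$, and let $\mu_t=n^{-1}\sum_j\omega_j(t)$.

In this section we take $\varepsilon=n^{-1/4}$. Two facts about the search will be needed. The first is due to Leamer (1975).

**Lemma 2.1 (Signs are preserved).** For $j\in S_t$, the coefficients $b_j(0),\dots,b_j(t)$ have the same sign.

*Proof in Supplement A.2.*

**Lemma 2.2 (Near misses are few).** $|\mathcal N_t|\prec\varepsilon n$.

*Proof in Supplement A.3.*

**Definition 2.3 (Corrected residuals).** Recursively in $t$, let

$$
\tilde r_t=\frac{1}{n-k_t}\Big(n\,r_t+\sum_{j\in\mathcal N_t}\omega_j(t)\,\tilde r_{u_j}\Big). \tag{2}
$$

Equivalently, $r_t=\sum_uL(t,u)\tilde r_u$, where $L$ is the lower triangular matrix with

$$
L(t,t)=1-\frac{k_t}{n},\qquad L(t,u)=-\frac1n\sum_{j\in\mathcal N_t:\,u_j=u}\omega_j(t)\quad(u<t).
$$

Without the sum, (2) is the PRESS identity with every leverage replaced by its average, and $\|\tilde r_t\|^2/n$ is the GCV score. The sum is the charge for the search. It uses only coefficients and standard errors that the search has already computed.

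### 2.3 Moments of the out-of-sample errors

The next lemma links the unknown $\Sigma$ to the observable $L$.

**Lemma 2.3 (Moment identity).** Assume (1). Let $v$ be either a nonrandom vector with $v'\Sigma v\le1$, or $v=w_s$ for some $s\le t$. Then

$$
\sum_{u\le t}L(t,u)\,w_u'\Sigma v=e_0'\Sigma v-\frac{b(t)'Av}{n}+O_\prec(n^{-1/4}). \tag{3}
$$

Moreover, $\mu_t\prec1$.

*Proof in Supplement A.4.*

The difficulty is that a small change in the data can alter one decision and, through it, all later decisions. We avoid this by using a particular kind of change. If a multiple of $z_j$ is added to another column, every model containing $j$ keeps its residuals, and every other predictor in that model keeps its test statistic. As long as $j$ is retained, the search is therefore exactly the same. Integrating by parts along this change meets only one discontinuity, the removal of $j$ itself. The near misses measure its contribution.

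### 2.4 Two corrected statistics

**Theorem 2.1 (The shrinkage formula for backward elimination).** Assume (1) and let $\varepsilon=n^{-1/4}$. For every $\eta,D>0$ and $n\ge n_0(\eta,D,\delta,\lambda)$, with probability at least $1-n^{-D}$,

$$
\max_{0\le s,t\le p}\Big|\frac{\tilde r_s'\tilde r_t}{n}-\Omega(s,t)\Big|\le n^{-1/4+\eta}.
$$

*Proof in Supplement A.5.*

The bound covers the whole path at once. It therefore applies to the model selected by any stopping rule, including a significance level, AIC or the analyst's judgment.

**Corollary 2.1 (Accuracy, stopping and prediction intervals).** Let $\tilde y_t=y-\tilde r_t$, and define

$$
\hat R^2(t)=1-\frac{\|\tilde r_t\|^2}{\|y\|^2},\qquad
\hat r(t)=\frac{y'\tilde y_t}{\|y\|\,\|\tilde y_t\|}.
$$

Under the conditions of Theorem 2.1, the following hold with probability at least $1-n^{-D}$.

1. $|\hat R^2(t)-R^2_{oos}(t)|\le n^{-1/4+\eta}$ for every $t$.
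2. $|\hat r(t)-r_{oos}(t)|\le n^{-1/4+\eta}$ for every $t$ whose predictions have variance $b(t)'\Sigma b(t)\ge\lambda$. For these $t$, the ratio $y'\tilde y_t/\|\tilde y_t\|^2$ estimates the calibration slope of Copas (1983) to the same accuracy.
3. If $\hat t$ maximizes $\hat R^2$, then $R^2_{oos}(\hat t)\ge\max_tR^2_{oos}(t)-2n^{-1/4+\eta}$.
4. For every $t$, the normal prediction interval with standard deviation $\|\tilde r_t\|/\sqrt n$ has coverage, conditional on the training data, within $n^{-1/4+\eta}$ of its nominal level.

**Corollary 2.2 (The cost of the search).** On the event of Theorem 2.1, for every $t$,

$$
1-R^2_{oos}(t)\ \ge\ \frac{\mathrm{RSS}_t+(2\mu_t+\mu_t^2)\,\mathrm{RSS}_0}{n(1-k_t/n)^2}-n^{-1/4+\eta}.
$$

*Proofs in Supplement A.6.*

With $\mu_t=0$, the fraction is the GCV score of the selected model. Treating that model as if it had been specified in advance is thus never conservative, apart from the vanishing error.

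Our conventions on location and scale are not restrictive. With $n+1$ cases and an intercept, the centered cross-product matrix has the law of $A$. The sample mean is independent of it and adds $O_\prec(1/n)$ to the prediction error. Rescaling the predictors changes neither the search nor (2). The bandwidth is in units of the outcome's standard deviation, and the proof is unaffected by a constant factor in $\varepsilon$. The sample standard deviation, rounded to a power of two, can therefore serve as the unit.

## 3 Shrinkage Formulas Under Forward Selection

Backward elimination cannot start when $p>n$. We therefore turn to forward selection in the form known as orthogonal matching pursuit. In place of (1), assume

$$
p\le n/\delta,\qquad \lambda I\preceq\Sigma\preceq\lambda^{-1}I,\qquad t\le t_{max}:=\min\{p,\lfloor(1-\delta)n\rfloor\}. \tag{4}
$$

Now $S_0=\emptyset$ and $k_t=t$. The quantities $w_t$, $r_t$, $\mathrm{RSS}_t$ and $\Omega$ are defined from the least squares fit on $S_t$, as before. For $j\notin S_t$, put $T_j(t)=z_j'r_t/\sqrt n$. The predictor attaining $\theta_t=\max_{j\notin S_t}|T_j(t)|$ enters next.

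**Definition 3.1 (Near misses under forward selection).** For $j\notin S_t$, let $m_j(t)=\min_{u<t}(\theta_u-|T_j(u)|)$, and let $u_j$ be the first step attaining it. Put

$$
\mathcal N_t=\{j\notin S_t:0<m_j(t)<\varepsilon\},\qquad
\omega_j(t)=\frac{T_j(t)\,\mathrm{sgn}\,T_j(u_j)}{\varepsilon}\quad(j\in\mathcal N_t).
$$

Define $\tilde r_t$ and $L$ as in Definition 2.3.

The near misses are now the predictors that almost entered. In this section we take $\varepsilon=n^{-1/3}$.

**Lemma 3.1 (Moment identities under forward selection).** Assume (4). There are random variables $\alpha_s\prec1$ such that, for $s\le t\le t_{max}$,

$$
(L\Omega)(t,s)=\alpha_s\,\frac{\mathrm{RSS}_t}{n}+O_\prec(n^{-1/6}),\qquad
(L\alpha)_t=1+O_\prec(n^{-1/6}).
$$

*Proof in Supplement A.7.*

Write $\|\cdot\|_\infty$ for the largest absolute row sum of a matrix, and $L_k$ for the block of $L$ indexed by $0,\dots,k$.

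**Theorem 3.1 (The shrinkage formula for forward selection).** Assume (4), and let $\Gamma_k=\|L_k\|_\infty\|L_k^{-1}\|_\infty^2$. For every $\eta,D>0$ and $n\ge n_0(\eta,D,\delta,\lambda)$, with probability at least $1-n^{-D}$,

$$
\max_{s,t\le k}\Big|\frac{\tilde r_s'\tilde r_t}{n}-\Omega(s,t)\Big|\le\Gamma_k\,n^{-1/6+\eta}\qquad\text{for all }k\le t_{max}.
$$

*Proof in Supplement A.8.*

The factor $\Gamma_k$ is observable, but we have not proved that it stays bounded. Theorem 3.1 is thus an error bound to be evaluated on the data in hand, and it does not by itself establish consistency. Under backward elimination, Lemma 2.1 makes all weights nonnegative, which allows us to control the same factor in advance. Under forward selection the weights can have either sign.

## 4 Discussion

### 4.1 Relation to literature on degrees of freedom

At a fixed design, the optimism of a fit is summarized by one number, its degrees of freedom. The counterpart here is $k_t+n\mu_t$, in which $n\mu_t$ plays the role of the search degrees of freedom of Tibshirani (2015). For prediction of new cases, formula (2) uses more than this total, since it also records the step at which each near miss occurred. The matrix $L$ takes the place of the memory matrix of Bellec and Tan (2024). Their matrix is obtained by differentiating the algorithm. Differentiating a stepwise fit recovers only the diagonal of $L$, because the selected set is locally constant in the data.

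### 4.2 Implications for scientists

A report of a stepwise regression usually gives the final model and its $R^2$. Our results show that the discarded output is useful as well. It contains what is needed to estimate the accuracy of the final model, to decide where to stop and to shrink the predictions by the appropriate factor. The theorems do not say that stepwise regression predicts well. They allow its accuracy to be measured and compared with that of alternatives such as ridge regression, without setting cases aside.

### 4.3 Limitations

The proofs use joint normality, so they do not cover the uneven leverage studied by Tipton (2026). The formulas require the outcome, and a design-stage formula for selected models is a separate problem. We do not claim that the rates are optimal, and we have not examined small samples by simulation. For forward selection, an advance bound on $\Gamma_k$ is missing, as is a treatment of the $F$-to-enter version of the rule.

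## 5 Conclusion

Shrinkage formulas have traditionally required that the predictors be fixed in advance. For backward elimination on normal data, that requirement can be removed, even when the search ranges over exponentially many models and the covariance of the predictors is unknown. The correction is a short recursion in the residuals, driven by the decisions that were nearly made the other way.

## Supplement A: Proofs

### A.1 Setup and a supporting lemma

Write $\Theta=\Sigma^{-1}$, $\|x\|_\Sigma^2=x'\Sigma x$ and $\|x\|_\Theta^2=x'\Theta x$. Let $v_*=(1,-\beta')'$, where $\beta$ is the population regression vector, and let $\sigma^2=\|v_*\|_\Sigma^2\in[\lambda,1]$. Then $\Sigma v_*=\sigma^2e_0$.

Let $K\ge1$ be the smallest number such that $A\preceq Kn\Sigma$ and $w'Aw\ge n\|w\|_\Sigma^2/K$ for all $w$ with at most $(1-\delta)n+1$ nonzero entries. Then $K\prec1$. For the upper inequality this is the standard bound on the norm of a Gaussian matrix. For the lower one, take a union bound over at most $2^{p+1}$ supports in the following estimate (Chen and Dongarra, 2005): an $n\times m$ standard Gaussian matrix with $m\le n$ satisfies

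$$
P(\sigma_{min}\le x\sqrt n)\le\Big(\frac{exn}{n-m+1}\Big)^{n-m+1}.
$$

Consequently, the least squares fit on *any* set of at most $(1-\delta)n$ predictors satisfies

$$
\lambda\|w\|^2\le\|w\|_\Sigma^2\le K^2,\qquad \lambda n/K\le\mathrm{RSS}\le Kn. \tag{5}
$$

Under (1) it also satisfies

$$
\frac1{Kn}\le d_j^2\le\frac{K}{\lambda n},\qquad W\preceq A^{-1}\preceq\frac Kn\,\Theta. \tag{6}
$$

The next lemma is a recursive moment bound of the kind used in Stein's method (Chatterjee, 2007).

**Lemma A.1.** Let $\psi,\Delta,H$ be random vectors in $\mathbb R^p$, and let $\Psi=\sum_j\psi_j$. Suppose that, for each odd $m\ge3$, all large $n$ and all $j$,

$$
E\big[(\psi_j+\Delta_j)(\Psi-\psi_j)^m\big]=m\,E\big[H_j(\Psi-\psi_j)^{m-1}\big]. \tag{7}
$$

If $U:=\|\psi\|+\|\Delta\|_1+|\sum_jH_j|^{1/2}+\|H\|^{1/2}\prec B$, then $\Psi\prec B$.

*Proof.* By (7),

$$
\begin{aligned}
E\Psi^{m+1}={}&\sum_jE\,\psi_j\big[\Psi^m-(\Psi-\psi_j)^m\big]-\sum_jE\,\Delta_j(\Psi-\psi_j)^m\\
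&+m\,E\,\Psi^{m-1}\sum_jH_j+m\sum_jE\,H_j\big[(\Psi-\psi_j)^{m-1}-\Psi^{m-1}\big].
\end{aligned}
$$

By the mean value theorem and Cauchy–Schwarz, each of the four terms is at most $C_mE[U(|\Psi|+U)^m]$ in absolute value. Hölder's inequality then gives $E\Psi^{m+1}\le C_m'EU^{m+1}$. ∎

### A.2 Proof of Lemma 2.1

If $i$ is removed at step $u$, then

$$
b_j(u+1)=d_j(u)\big[T_j(u)-\varrho\,T_i(u)\big],\qquad \varrho=\frac{(W_u)_{ij}}{d_i(u)d_j(u)}.
$$

Since $|\varrho|<1$ and $|T_i(u)|\le|T_j(u)|$, the sign is unchanged. ∎

### A.3 Proof of Lemma 2.2

For a set $I$ of at most $p-t$ predictors, the *run protecting $I$* consists of $t$ steps of elimination in which members of $I$ may not be removed. It has two properties.

**(P1)** Its order of removal, thresholds and residuals, and the values $b_i(u)$ and $d_i(u)$ for $i\notin I$, depend only on the residuals of the other columns after regression on $Z_I$. This is the Frisch–Waugh–Lovell theorem, applied at each step.

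**(P2)** The margins of the members of $I$ can be computed in this run, and may be negative. They are all positive exactly when, in the actual run, all members of $I$ lie in $S_t$ with positive margins. In that case the two runs coincide. This follows by induction on the step.

Fix $I$ with $|I|=q$. Condition on $X$ and on the residual of $y$ after regression on $Z_I$. The coefficient vector $a$ of that regression is normal with covariance $\sigma^2(Z_I'Z_I)^{-1}$. By Hadamard's inequality its density is at most $\prod_{j\in I}\|z_j\|/\sigma$.

By (P1), in the protected run $b_j(u)-a_j$, $d_j(u)$ and $\theta_u$ do not depend on $a$. By (P2) and Lemma 2.1, $I\subset\mathcal N_t$ requires that, for each $j\in I$ and for one of the two signs,

$$
0<\min_{u<t}\big(\pm b_j(u)/d_j(u)-\theta_u\big)<\varepsilon .
$$

Since $d_j(u)\le d_j(0)$, this confines $a_j$ to two intervals, each of length at most $\varepsilon d_j(0)$. By (6),

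$$
P(I\subset\mathcal N_t)\le E(2\varepsilon K/\lambda)^q .
$$

Summing over $I$ bounds every factorial moment of $|\mathcal N_t|$. Since $\varepsilon n\ge1$, the lemma follows. ∎

### A.4 Proof of Lemma 2.3

The case $t=p$ is immediate, so fix $t<p$ and drop it from $b$, $m_j$ and $\omega_j$. Put

$$
a=\Sigma v,\qquad \xi=(A-n\Sigma)v,\qquad \chi_j=1\{j\in S_t\}\min(1,m_j/\varepsilon),\qquad F_j=\chi_jb_j .
$$

We will apply Lemma A.1 to

$$
\psi_j=F_j\xi_j-\chi_j\,w_t'a-\omega_j\,w_{u_j}'a .
$$

**Step 1: $\xi_j1\{j\in S_t\}\prec\sqrt n$.** For nonrandom $v$, $\xi_j$ is a sum of $n$ independent centered products of normal variables, so its $L^q$ norm is at most $C_q\sqrt n\|v\|_\Sigma$.

For $v=w_s$, compute $w_s$ in the run protecting $j$, and write it as $v^-+v_je_j$ with $v^-_j=0$. The vector $v^-$ is a function of the Schur complement of $A_{jj}$ in $A$. For a Wishart matrix, that complement is independent of row $j$ (Muirhead, 1982, Theorem 3.2.10). The bound for nonrandom vectors therefore applies conditionally to $v^-$. The remaining term is $(A_{jj}-n)v_j\prec\sqrt n$. By (5), $\|v^-\|_\Sigma\prec1$, and the claim follows from (P2).

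**Step 2: integration by parts.** For $j\ge1$ and $0\le l\le p$, let $D_{jl}$ denote differentiation at $x=0$ along the curve

$$
Z(x)=Z\exp(x\,e_je_l').
$$

This curve adds $xz_j$ to column $l$ if $l\ne j$, and rescales column $j$ if $l=j$. The law of $Z(x)$ has a density relative to that of $Z$. This density is continuously differentiable in $L^2$ near $x=0$, with derivative $(A\Theta-nI)_{jl}$ at $0$. Hence

$$
E[D_{jl}\Phi]=E[\Phi\,(A\Theta-nI)_{jl}] \tag{8}
$$

whenever $\Phi$ is absolutely continuous along these curves and $\Phi,D_{jl}\Phi\in L^2$. This is a form of the Stein–Haff identity (Haff, 1979).

Take $\Phi=F_ja_l(\Psi-\psi_j)^m$. By (P2), $\Phi$ is unchanged if it is computed in the run protecting $j$, with $m_j$ replaced by its positive part. By (P1), in that run the thresholds and the quantities $F_i,\chi_i,\omega_i,u_i$ for $i\ne j$ are constant along the curve. The quantities $A$, $w_u$ and $W_u$ vary smoothly along it, and $F_j$ is locally Lipschitz. So $\Phi$ is locally Lipschitz along the curve. Both $\Phi$ and $D_{jl}\Phi$ are bounded by polynomials in $n$ and $K$, so (8) applies.

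For $u\le t$, the residual $Zw_u$ is constant along the curve. This fact and the definition of $W_u$ give

$$
D_{jl}w_u=-(w_u)_l\,e_j,\qquad D_{jl}(W_u)_{jj}=-2(W_u)_{jl}.
$$

With $V_j=\sum_la_lD_{jl}$, it follows that

$$
V_jw_u=-(w_u'a)\,e_j,\qquad V_jb_j(u)=w_u'a,\qquad V_jd_j(u)=-\frac{(W_ua)_j}{d_j(u)}. \tag{9}
$$

Wherever a minimum of smooth functions is differentiable, its derivative is that of any function attaining it. By Lemma 2.1, $b_j\,\mathrm{sgn}\,T_j(u_j)=|b_j|$. Therefore, almost surely,

$$
V_jF_j=\chi_j\,w_t'a+\omega_j\,w_{u_j}'a-\omega_jT_j(u_j)\,V_jd_j(u_j).
$$

Now sum (8) over $l$, using $\sum_l(A\Theta-nI)_{jl}a_l=\xi_j$. The result is (7), with

$$
\Delta_j=\omega_jT_j(u_j)\,V_jd_j(u_j)-F_j\sum_lD_{jl}a_l,\qquad H_j=F_j\,V_j(\Psi-\psi_j).
$$

**Step 3: bounds.** By (5) and (6), $\|F\|\le\|b\|\prec1$ and $\|\omega\|\prec\sqrt n/\varepsilon=n^{3/4}$. In particular, $\mu_t\prec n^{1/4}$. Suppose that $\mu_t\prec M$ for a number $M\in[1,n^{1/4}]$. Then

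$$
\|b-F\|_1\le\varepsilon\sum_{j\in\mathcal N_t}\omega_jd_j(u_j)\prec Mn^{1/4},\qquad
\|F\|_\Sigma\le\|b\|_\Sigma+\|b-F\|_1\prec Mn^{1/4}. \tag{10}
$$

*The vector $\psi$.* Step 1 gives $\|\psi\|\prec n^{3/4}$.

*The vector $\Delta$.* By (6), (9) and Cauchy–Schwarz, $|V_jd_j(u)|\le(a'W_ua)^{1/2}\prec n^{-1/2}$. For $u<t$,

$$
\theta_u^2\le\frac1{k_u}\sum_{i\in S_u}T_i(u)^2\prec\frac n{k_t}.
$$

A near miss has $|T_j(u_j)|\le\theta_{u_j}+\varepsilon$, so $\sum_{j\in\mathcal N_t}T_j(u_j)^2\prec n$. Also, $\sum_lD_{jl}a_l$ equals $0$ for nonrandom $v$ and $-a_j$ for $v=w_s$, and $|a_j|\le\|v\|_\Sigma\prec1$. Hence $\|\Delta\|_1\prec n^{3/4}$.

*The vector $H$.* For $i\in S_t$ with $i\ne j$, we have $V_j\xi_i=\Xi_{ij}$, where

$$
\Xi=a(Av)'+(v'a)A\quad(v\text{ nonrandom}),\qquad \Xi=n(v'a)\Sigma\quad(v=w_s).
$$

The second case uses $(Aw_s)_i=0$. In both cases $|x'\Xi\tilde x|\le2Kn\|v\|_\Sigma^2\|x\|_\Sigma\|\tilde x\|_\Sigma$ for all $x,\tilde x$. By (9), $V_j(w_u'a)\prec1$, while $\sum_i(\chi_i+\omega_i)\prec nM$. Therefore

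$$
H_j=F_j\big[(F'\Xi)_j+O_\prec(nM)\big].
$$

Using (10) and $\|F\|_1\prec\sqrt n$, we obtain

$$
\Big|\sum_jH_j\Big|\prec M^2n^{3/2},\qquad \|H\|\prec Mn^{5/4}.
$$

Lemma A.1 now gives $\Psi\prec Mn^{3/4}$.

**Step 4: conclusion.** By (10) and Step 1, $(b-F)'\xi\prec Mn^{3/4}$. By Lemma 2.2, $k_t-\sum_j\chi_j\prec n^{3/4}$. Hence

$$
b'\xi=k_t\,w_t'\Sigma v+\sum_j\omega_j\,w_{u_j}'\Sigma v+O_\prec(Mn^{3/4}).
$$

Since $b'\xi=b'Av-n\,e_0'\Sigma v+n\,w_t'\Sigma v$, this is (3) with error $O_\prec(Mn^{-1/4})$.

Apply it first with $M=n^{1/4}$ and $v=v_*$. Because $w_u'\Sigma v_*=\sigma^2$ for all $u$, the left side of (3) is $\sigma^2(1-k_t/n-\mu_t)$. The right side, including its error, is $O_\prec(1)$. Thus $\mu_t\prec1$. We may therefore take $M=1$, which proves the lemma. ∎

### A.5 Proof of Theorem 2.1

Let $Q(s,t)=r_s'r_t/n$. The models are nested, so $Q(s,t)=\mathrm{RSS}_s/n$ for $s\le t$. Let $\varphi_t=e_0'\Sigma w_t$.

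Apply (3) with $v=w_s$, for which $b(t)'Aw_s=0$. Apply it again with $v=e_0$, for which $b(t)'Ae_0=\|y\|^2-\mathrm{RSS}_t$ and $\|y\|^2/n=1+O_\prec(n^{-1/2})$. This gives

$$
(L\Omega)(t,s)=\varphi_s+O_\prec(n^{-1/4})\quad(s\le t),\qquad
(L\varphi)_t=\frac{\mathrm{RSS}_t}{n}+O_\prec(n^{-1/4}). \tag{11}
$$

We have $\|L\|_\infty\le1+\max_t\mu_t\prec1$. So, for $s\le t$,

$$
(L\Omega L')(t,s)=\sum_{u\le s}(L\Omega)(t,u)\,L(s,u)=Q(s,t)+O_\prec(n^{-1/4}). \tag{12}
$$

By symmetry, (12) holds for all $s$ and $t$.

It remains to bound $G=L^{-1}$. The matrix $L$ is triangular, with positive diagonal and nonpositive entries below it. Forward substitution shows that every entry of $G$ is nonnegative.

Since $\mathrm{RSS}_0\sim\sigma^2\chi^2_{n-p}$, the second relation in (11) at $t=0$ gives $\varphi_0=\sigma^2+O_\prec(n^{-1/4})$. The first relation at $s=0$ then shows that, outside an event of probability smaller than any power of $n$, every entry of the vector $L\,\Omega(\cdot,0)$ is at least $\lambda/2$. Multiplying by the nonnegative matrix $G$ and using (5),

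$$
\frac\lambda2\sum_uG(t,u)\le\Omega(t,0)\le K^2 .
$$

Thus $\|G\|_\infty\le2K^2/\lambda$ outside that event.

Finally, the matrix with entries $\tilde r_s'\tilde r_t/n$ is $GQG'$, and

$$
GQG'-\Omega=G\,(Q-L\Omega L')\,G' . \tag{13}
$$

Each entry of (13) is at most $\|G\|_\infty^2$ times the largest error in (12). ∎

### A.6 Proofs of Corollaries 2.1 and 2.2

Since $\tilde r_p=y$, Theorem 2.1 says that the sample second moments of $(y,\tilde y_t)$ approximate those of the outcome and its prediction on a new case. By (5), these moments are $O_\prec(1)$. Parts 1 and 2 of Corollary 2.1 concern smooth functions of them, with denominators bounded below. They follow by applying the theorem with a smaller $\eta$ and a larger $D$. Part 3 follows from part 1. Part 4 follows because the error on a new case is conditionally $N(0,\Omega(t,t))$, with $\Omega(t,t)\ge\lambda$.

For Corollary 2.2, let $g_t=\sum_uG(t,u)$. Then $g_t\ge G(t,t)\ge1$, and so

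$$
(1-k_t/n)\,g_t=1+\frac1n\sum_{j\in\mathcal N_t}\omega_jg_{u_j}\ge1+\mu_t .
$$

Every entry of $Q$ is at least $\mathrm{RSS}_0/n$, and $G$ is nonnegative. Hence

$$
n\,(GQG')(t,t)\ge G(t,t)^2\,\mathrm{RSS}_t+\big(g_t^2-G(t,t)^2\big)\mathrm{RSS}_0 .
$$

Substitute $G(t,t)=(1-k_t/n)^{-1}$ and apply Theorem 2.1. ∎

### A.7 Proof of Lemma 3.1

Treat $y$ as the first variable entered: put $\bar S_t=S_t\cup\{0\}$ and $\bar S_{-1}=\emptyset$. Let $P_t$ be the inverse of the $\bar S_t\times\bar S_t$ block of $A$, padded with zeros. For $t\ge0$, $P_te_0=w_t/\mathrm{RSS}_t$. For vectors $a,\tilde a$ define

$$
c_t(a)=AP_ta-a,\qquad \mathcal M_t(a,\tilde a)=c_t(a)'\Theta\,c_t(\tilde a)+(n-p)\,a'P_t\tilde a .
$$

Also put

$$
c_t=c_t(e_0),\qquad v_t=P_t\big(A\Theta c_t+(n-p)e_0\big),\qquad \pi_t=\mathrm{tr}(P_t\Sigma).
$$

The vector $c_t(a)$ vanishes on $\bar S_t$. It follows that

$$
\mathcal M_t(e_0,\Sigma w)=w'\Sigma v_t\quad\text{for every } w \text{ supported on }\bar S_t. \tag{14}
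$$

By A.1 and (4), $\|A\|\prec n$ and $\|P_t\|\prec1/n$. Hence $\|c_t\|$, $\|v_t\|$ and $\pi_t$ are $O_\prec(1)$. These bounds hold simultaneously for every possible selected set.

**Step 1: one step of the search.** We use the Bartlett decomposition in the order of entry. Let $f_0,f_1,\dots$ be the $\Sigma$-orthonormal vectors obtained by Gram–Schmidt from the coordinate vectors in that order. Put $\Sigma_t=\Sigma-\sum_{l\le t}\Sigma f_lf_l'\Sigma$. Let $\mathcal F_t$ be generated by the variables in $\bar S_t$, their order of entry and their inner products with all columns. The next choice, and so $f=f_{t+1}$, is $\mathcal F_t$-measurable.

We claim that, given $\mathcal F_t$, the part of $Z$ orthogonal to the entered columns has, in an orthonormal basis, $n-t-1$ independent $N(0,\Sigma_t)$ rows. This holds at $t=-1$. Suppose it holds at $t$. Then the orthogonal part of $Zf$ is standard normal. It is independent of the orthogonal part of $Z(I-ff'\Sigma)$, whose rows are $N(0,\Sigma_{t+1})$. Passing to $\mathcal F_{t+1}$ reveals the first, and reveals the second only along the direction of the first. This proves the claim at $t+1$.

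Let $\tau$ be the length of the orthogonal part of $Zf$, and let $h=(f-P_tAf)/\tau$. The same argument gives

$$
P_{t+1}=P_t+hh',\qquad Ah=\tau\Sigma f+\gamma,
$$

where, given $\mathcal F_t$, $\tau^2\sim\chi^2_{n-t-1}$ and $\gamma\sim N(0,\Sigma_{t+1})$ are independent. Since $\|\gamma\|_\Theta^2\sim\chi^2_{p-t-1}$,

$$
\nu:=\|\gamma\|_\Theta^2+n-p-\tau^2\prec\sqrt n .
$$

Let $a$ be $\mathcal F_s$-measurable with $\|a\|\prec1$, and let $t\ge s$. Put $x=h'a=-f'c_t(a)/\tau$ and $\zeta=\gamma'\Theta c_t(a)$. Then

$$
c_{t+1}(a)=c_t(a)+x\tau\Sigma f+x\gamma,\qquad
\mathcal M_{t+1}(a,a)-\mathcal M_t(a,a)=2x\zeta+x^2\nu. \tag{15}
$$

Given $\mathcal F_t$ and $\tau$, the variable $\zeta$ is centered normal with variance $\|c_t(a)\|_\Theta^2-x^2\tau^2$, so $\zeta\prec1$. Summing over steps, $\sum x^2\le a'P_{t_{max}}a\prec1/n$. Burkholder's inequality and polarization therefore give, for any two such vectors,

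$$
\mathcal M_t(a,\tilde a)-\mathcal M_s(a,\tilde a)\prec n^{-1/2}. \tag{16}
$$

We record two consequences. First, with $\alpha_s=w_s'\Sigma v_s$, (14) gives

$$
w_s'\Sigma v_t=\alpha_s+O_\prec(n^{-1/2})\qquad(s\le t). \tag{17}
$$

Second, $P_{l-1}\Sigma f_l=0$, so $\mathcal M_{l-1}(\Sigma f_l,\Sigma f_l)=1$. Summing (16) over $l\le t$ gives

$$
\kappa_t+(n-p)\pi_t=t+O_\prec(\sqrt n),\qquad \kappa_t:=\sum_{l\le t}\|c_t(\Sigma f_l)\|_\Theta^2 . \tag{18}
$$

**Step 2: a second conserved quantity.** We show that

$$
\|v_t\|_\Sigma^2-\pi_t\|c_t\|_\Theta^2-n\,e_0'P_te_0\prec n^{-1/6}. \tag{19}
$$

The left side vanishes at $t=-1$. Use the notation of Step 1 with $a=e_0$, and put $\Lambda=P_tA\Theta$. This matrix is $\mathcal F_t$-measurable, with $\|\Lambda\|\prec1$. Substituting (15) into the definition of $v_{t+1}$, and using $P_tAf=f-\tau h$, gives

$$
v_{t+1}-v_t=x\tau f+x\Lambda\gamma+(\zeta+x\nu)h .
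$$

In the rest of this step, unmarked norms and inner products are those of $\Sigma$. The vector $f$ is orthogonal to $v_t$ and to $\Lambda\gamma$, and $\langle f,h\rangle=1/\tau$. Hence

$$
\begin{aligned}
\|v_{t+1}\|^2-\|v_t\|^2={}&x^2\big(\tau^2+\|\Lambda\gamma\|^2\big)+\|h\|^2(\zeta+x\nu)^2+2x\langle v_t,\Lambda\gamma\rangle\\
&+2(\zeta+x\nu)\big(x+x\langle\Lambda\gamma,h\rangle+\langle v_t,h\rangle\big).
\end{aligned} \tag{20}
$$

We have $\|h\|^2\prec1/n$, $\sum|x|\prec1$ and $\zeta+x\nu\prec1$. Conditional normality gives $\langle v_t,\Lambda\gamma\rangle\prec1$ and $\langle\Lambda\gamma,h\rangle\prec n^{-1/2}$. The conditional mean of $\|\Lambda\gamma\|^2$ is $\kappa_t-\|P_tAf\|^2$, so $\|\Lambda\gamma\|^2=\kappa_t+O_\prec(\sqrt n)$. These bounds imply $\sum_t\|v_{t+1}-v_t\|^2\prec1$.

To control $\langle v_t,h\rangle$, split the steps into blocks of length $\ell=\lceil n^{1/3}\rceil$. Let $\bar v$ be the value of $v_t$ at the start of a block. Within that block,

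$$
\sum\langle\bar v,h\rangle^2\le\bar v'\Sigma P_{t_{max}}\Sigma\bar v\prec\frac1n,\qquad
\|v_t-\bar v\|^2\le\ell\sum_{u\text{ in the block}}\|v_{u+1}-v_u\|^2 .
$$

Adding over blocks gives $\sum_t\langle v_t,h\rangle^2\prec1/\ell+\ell^2/n\prec n^{-1/3}$.

Write $\doteq$ for equality up to terms whose partial sums are $O_\prec(n^{-1/6})$. The terms

$$
x\langle v_t,\Lambda\gamma\rangle,\quad x\zeta,\quad \pi_tx\zeta,\quad \zeta\langle v_t,h\rangle,\quad \|h\|^2\big(\zeta^2-\|c_t\|_\Theta^2+x^2\tau^2\big)
$$

are martingale differences. Each has sum of squares $O_\prec(n^{-1/3})$, so each is $\doteq0$. The terms of (20) containing $\nu$ or $\langle\Lambda\gamma,h\rangle$ are $\doteq0$ by the bounds above and Cauchy–Schwarz, as is $\|h\|^2x^2\tau^2$. Therefore

$$
\|v_{t+1}\|^2-\|v_t\|^2\doteq x^2(n-t+\kappa_t)+\|h\|^2\|c_t\|_\Theta^2 .
$$

Similarly, (15) and $\pi_{t+1}=\pi_t+\|h\|^2$ give

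$$
\pi_{t+1}\|c_{t+1}\|_\Theta^2-\pi_t\|c_t\|_\Theta^2\doteq\|h\|^2\|c_t\|_\Theta^2-(n-p)\pi_tx^2 .
$$

The increment of $n\,e_0'P_te_0$ is $nx^2$. So the increment of the left side of (19) is $\doteq x^2\big(\kappa_t+(n-p)\pi_t-t\big)$. This is $\doteq0$ by (18), which proves (19).

**Step 3: near misses are few.** As in Tropp and Gilbert (2007), consider the run in which a set $I$ of predictors may not enter. This run does not depend on $Z_I$. The margins of the members of $I$ in it are all positive exactly when, in the actual run, they all lie outside $S_t$ with positive margins. The two runs then coincide.

In this run, write $z_j=a_jr_t/\|r_t\|+z_j^\perp$ for $j\in I$. Given the other columns and the $z_j^\perp$, the vector $(a_j)_{j\in I}$ is normal with covariance at least $\lambda$ times the identity. Since $r_t'r_u=\mathrm{RSS}_t$ for $u\le t$, every $T_j(u)$ is affine in $a_j$ with the same slope $(\mathrm{RSS}_t/n)^{1/2}$. So $0<m_j<\varepsilon$ confines $a_j$ to a set of length at most $2\varepsilon(n/\mathrm{RSS}_t)^{1/2}$. As in A.3, $|\mathcal N_t|\prec\varepsilon n=n^{2/3}$.

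Since $\sum_jT_j(t)^2\prec n$, it follows that $\|\omega\|\prec n^{5/6}$ and $\|\omega\|_1\prec n^{7/6}$. In particular, $\|L\|_\infty\prec n^{1/6}$.

**Step 4: integration by parts.** Fix $t$ and write $P=P_t$. Let $v$ be either $w_s$ with $s\le t$, or $v_t$. Put $\iota=0$ in the first case and $\iota=1$ in the second. Let $g=\sqrt n\,ZP\Sigma v$, so that $\|g\|\prec1$.

For $j\notin S_t$, and with the selected set held fixed,

$$
\frac{\partial v}{\partial z_j}=\iota\,PZ'\big[(\Theta c_t)_jI+Z\Theta e_j(ZPe_0)'\big],\qquad
J_j:=\frac{\partial g}{\partial z_j}=\sqrt n\,ZP\Sigma\frac{\partial v}{\partial z_j}.
$$

Both have operator norm $O_\prec(n^{-1/2})$. Define

$$
\xi_j=g'Z\Theta e_j-\mathrm{tr}J_j,\qquad\text{where}\quad
\mathrm{tr}J_j=\iota\sqrt n\,\big(\pi_t\Theta c_t+\Theta AP\Sigma Pe_0\big)_j .
$$

Let $V_j$ be the derivative with respect to $z_j$ in the direction $g$. Given the other columns, $z_j$ is normal, and its log density has gradient $-Z\Theta e_j$. In the run excluding $j$, Stein's identity therefore reads $E[V_j\Phi]=E[\xi_j\Phi]$.

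In that run, $\xi_j$ is a polynomial of degree at most three in $z_j$. By the second-order Stein identity (Bellec and Zhang, 2021), its conditional second moment is at most the conditional mean of $\Theta_{jj}\|g\|^2+\mathrm{tr}(J_j'J_j)$, which is $O_\prec(1)$. All $L^q$ norms of Gaussian polynomials of fixed degree are equivalent, with constants free of the dimension. Hence $\xi_j\prec1$.

Put $\chi_j=1\{j\notin S_t\}\min(1,m_j/\varepsilon)$ and $F_j=\chi_jT_j(t)$, so that $\|F\|\prec\sqrt n$. For $u\le t$ we have $V_jT_j(u)=g'r_u/\sqrt n=w_u'\Sigma v$. Hence

$$
\psi_j:=F_j\xi_j-V_jF_j=F_j\xi_j-\chi_j\,w_t'\Sigma v+\omega_j\,w_{u_j}'\Sigma v .
$$

As in A.4, $\Phi=F_j(\Psi-\psi_j)^m$ may be computed in the run excluding $j$. There it is locally Lipschitz in $z_j$, because $F_i,\chi_i,\omega_i,u_i$ do not depend on $z_j$ for $i\ne j$. Stein's identity gives (7) with $\Delta=0$ and $H_j=F_jV_j(\Psi-\psi_j)$.

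For $i\ne j$, $V_j\xi_i$ equals $(J_jg)'Z\Theta e_i$ plus $\Theta_{ij}$ times an $O_\prec(1)$ factor that does not depend on $i$. So $\sum_{i\ne j}F_iV_j\xi_i\prec\sqrt n$. The remaining terms of $V_j(\Psi-\psi_j)$ sum to $O_\prec(n^{2/3})$, because $\|V_jv\|\prec n^{-1/2}$ and $p+\|\omega\|_1\prec n^{7/6}$. Thus $\|H\|_1\prec n^{5/3}$, while $\|\psi\|\prec n^{5/6}$. Lemma A.1 gives $\Psi\prec n^{5/6}$.

By Step 3 and Cauchy–Schwarz, replacing $\chi_j$ by $1$ for all $j\notin S_t$ changes $\Psi$ by $O_\prec(n^{5/6})$. Therefore

$$
\sum_{j\notin S_t}T_j(t)\,\xi_j=(p-t)\,w_t'\Sigma v-\sum_j\omega_j\,w_{u_j}'\Sigma v+O_\prec(n^{5/6}).
$$

Since $T_j(t)=\mathrm{RSS}_t\,(c_t)_j/\sqrt n$ and $c_t'v=0$, the left side equals

$$
\mathrm{RSS}_t\big[c_t'\Theta\,c_t(\Sigma v)-\iota\,\pi_t\|c_t\|_\Theta^2\big]+O_\prec(1).
$$

Add $(n-p)\,w_t'\Sigma v=\mathrm{RSS}_t\,(n-p)\,e_0'P\Sigma v$ to both sides, use (14) and divide by $n$:

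$$
\sum_uL(t,u)\,w_u'\Sigma v=\frac{\mathrm{RSS}_t}{n}\big[v'\Sigma v_t-\iota\,\pi_t\|c_t\|_\Theta^2\big]+O_\prec(n^{-1/6}).
$$

For $v=w_s$, (17) turns this into the first claim of the lemma. For $v=v_t$, the right side is $1+O_\prec(n^{-1/6})$ by (19), since $e_0'Pe_0=1/\mathrm{RSS}_t$. The left side is $(L\alpha)_t+O_\prec(n^{-1/3})$ by (17) and $\|L\|_\infty\prec n^{1/6}$. This is the second claim. ∎

### A.8 Proof of Theorem 3.1

Under forward selection, $Q(s,t)=r_s'r_t/n=\mathrm{RSS}_t/n$ for $s\le t$. Combine the two identities of Lemma 3.1 as in (12). With probability at least $1-n^{-D}$, for all $k$ and all $s,t\le k$,

$$
|(L\Omega L')(t,s)-Q(s,t)|\le\|L_k\|_\infty\,n^{-1/6+\eta}.
$$

Here we used $\|L_k\|_\infty\ge L(0,0)=1$. Now apply (13) to the blocks indexed by $0,\dots,k$. ∎
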